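\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[square,comma,numbers,sort&compress]{natbib}
\usepackage[small]{titlesec}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}

\title{\textsc{The Optimal Exponent for Approximating Lettericity Is One Half}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well lettericity can be approximated in polynomial time, up to logarithmic factors. We give a deterministic polynomial-time algorithm that encodes every graph of lettericity $k$ with $O(k^2\log k)$ letters, and therefore approximates the lettericity of an $n$-vertex graph within a factor of $O(\sqrt{n\log n})$. Unless $\mathrm{P}=\mathrm{NP}$, neither the exponent $2$ nor the exponent $1/2$ can be lowered, even for bipartite graphs. Under the Exponential Time Hypothesis, it is not even possible to guarantee $o(k^2/\log^2 k)$ letters or a factor of $o(\sqrt{n}/\log^{3/2} n)$.
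\end{abstract}

\section{Introduction}
\label{sec:intro}

The lettericity of a graph, defined by Petkov\v{s}ek~\cite{petkovsek}, measures how large an alphabet is needed to write the graph as a word. Classes of bounded lettericity are well-quasi-ordered by induced subgraphs~\cite{petkovsek}, and a permutation class is geometrically griddable exactly when its inversion graphs have bounded lettericity~\cite{alecu:grid}.

Our graphs are finite and simple. A \emph{lettering} of a graph $G$ with vertex set $V$ consists of a linear order $<$ on $V$, a letter $w(v)$ for each vertex $v$, and a set $D$ of ordered pairs of letters, called the \emph{decoder}, such that two vertices $u<v$ are adjacent if and only if $(w(u),w(v))\in D$. We say that $w(v)$ \emph{encodes} $v$. The \emph{lettericity} $\ell(G)$ is the smallest number of letters used by a lettering of $G$. To \emph{approximate} it within a factor $f$ is to output a number between $\ell(G)$ and $f\cdot\ell(G)$. In asymptotic bounds, $\log x$ stands for $\max\{1,\log_2 x\}$.

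Alecu, Kant\'e, Lozin, and Zamaraev~\cite{alecu:fpt} gave a fixed-parameter algorithm for deciding whether $\ell(G)\le k$, and Grobler, Morawietz, and Sacher~\cite{grobler} considered versions of the problem in which part of the lettering is prescribed. The problem itself was proved NP-complete independently by Fernau, German, Mann, and Morawietz~\cite{fernau} and by Vatter~\cite{vatter}. The former authors also exclude algorithms running in time $2^{o(n)}$ under the Exponential Time Hypothesis (ETH), while Vatter's theorem holds for four-colorable comparability graphs. These results concern the exact value of $\ell(G)$. We determine how far the hardness extends to approximation, and where it stops.

\begin{theorem}
\label{thm:ratio}
The lettericity of a graph with $n$ vertices can be approximated within a factor of $O(\sqrt{n\log n})$ in deterministic polynomial time. Even for bipartite graphs, approximating it within $n^{1/2-\varepsilon}$ is NP-hard for every $0<\varepsilon<1/2$, and no polynomial-time algorithm achieves a factor of $o(\sqrt n/\log^{3/2}n)$ unless the ETH fails.
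\end{theorem}

In particular, deciding whether $\ell(G)\le k$ is NP-complete for two-colorable comparability graphs. The algorithm in Theorem~\ref{thm:ratio} actually produces a lettering, and the number of letters it uses is bounded in terms of $\ell(G)$ alone. This stronger guarantee is also nearly optimal.

\begin{theorem}
\label{thm:letters}
There is a deterministic algorithm that, given a graph of lettericity $k$ with $n$ vertices, finds a lettering with $O(k^2\log k)$ letters in time $n^{O(1)}$, where the implied constants are absolute. Even for bipartite graphs, no polynomial-time algorithm guarantees $O(k^{2-\varepsilon})$ letters for a fixed $\varepsilon>0$ unless $\mathrm{P}=\mathrm{NP}$, and none guarantees $o(k^2/\log^2k)$ letters unless the ETH fails.
\end{theorem}

Under the ETH, the upper and lower bounds thus differ by factors of $\log^2 n$ and $\log^3 k$. We do not determine the correct powers of the logarithms.

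The algorithm is organized around the set $S$ of at most $2k$ vertices that are encoded by the first or last occurrence of a letter in an optimal lettering. We show that a set $U$ of vertices disjoint from $S$ can be encoded greedily, with at most two letters for each neighborhood that its members have outside $U$ (Proposition~\ref{pro:greedy}). We do not know $S$, but whenever the greedy procedure fails, we learn that $U$ meets $S$. We therefore place weights on the vertices, partition them into singletons and sets of small weight, run the greedy procedure on each part, and double the weights in a part on which it fails. There can be only $O(k\log n)$ failures. It remains to find such partitions with few outside neighborhoods in total, and we turn this into a cut problem by means of a family of spanning trees.

Several of the tools are borrowed. The greedy procedure is inspired by Makarychev's algorithm for betweenness~\cite{makarychev}. The trees are an averaged version of the spanning trees with low crossing number of Chazelle and Welzl~\cite{chazelle}. We solve the cut problem with the spreading metrics of Even, Naor, Rao, and Schieber~\cite{even} and with region growing~\cite{leighton,garg}. The doubling of weights is due to Clarkson~\cite{clarkson}, and was applied to hitting sets by Br\"onnimann and Goodrich~\cite{bronnimann}. We prove the versions that we need.

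Section~\ref{sec:distinguishers} presents the greedy procedure, and Section~\ref{sec:trees} constructs the trees. The algorithm is assembled in Section~\ref{sec:algorithm}. Section~\ref{sec:lower} derives all of the lower bounds from one reduction.

\section{Distinguishers}
\label{sec:distinguishers}

Write $\adj(x,y)=1$ if $x$ and $y$ are adjacent, and $\adj(x,y)=0$ otherwise. A vertex $z\notin\{x,y\}$ \emph{distinguishes} $x$ and $y$ if $\adj(x,z)\ne\adj(y,z)$. We denote the set of such vertices by $\Delta(x,y)$, or by $\Delta(e)$ when $e$ is the unordered pair $xy$. Thus $\Delta(x,x)=\emptyset$, and for any three distinct vertices,
\begin{equation}
\label{eq:triangle}
	\Delta(x,z)\subseteq\Delta(x,y)\cup\Delta(y,z)\cup\{y\}.
\end{equation}

The following description of letterings makes no reference to the decoder. Its necessity is Proposition~2.1 of Ferguson and Vatter~\cite{ferguson}, and the equivalence, with this proof, appears in Fernau, German, Mann, and Morawietz~\cite[Section~2.4]{fernau}.

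\begin{observation}
\label{obs:between}
A linear order on $V$ and an assignment of letters form a lettering with some decoder if and only if $\Delta(x,y)$ lies between $x$ and $y$ whenever $x$ and $y$ have the same letter.
\end{observation}

\begin{proof}
The condition is necessary by the definition of a lettering. Suppose that it holds, and let $x<y$. If $f$ is the first vertex with the letter of $x$, and $g$ is the last vertex with the letter of $y$, then $f\le x<y\le g$, so $\adj(x,y)=\adj(f,y)=\adj(f,g)$. Hence $\adj(x,y)$ depends only on the ordered pair $(w(x),w(y))$.
\end{proof}

Two vertices are \emph{twins} if nothing distinguishes them. This is an equivalence relation, and exchanging two twins is an automorphism of the graph. The next proposition is the constructive form of a lemma of Alecu, Kant\'e, Lozin, and Zamaraev~\cite[Lemma~17]{alecu:fpt}; see also~\cite[Proposition~3.1]{vatter}.

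\begin{proposition}
\label{pro:twins}
If a vertex $v$ of $G$ has three twins other than itself, then every lettering of $G-v$ can be turned, in polynomial time, into a lettering of $G$ with the same letters.
\end{proposition}

\begin{proof}
Let the three twins be $v_1<v_2<v_3$, and insert $v$ immediately after $v_2$, with the letter $a=w(v_2)$. Only the adjacency between $v$ and $v_2$ can now be wrong. If $a$ encodes no further vertex, we correct it by adding $(a,a)$ to the decoder or removing it. Otherwise, let $u$ be a further vertex encoded by $a$. By symmetry, we may suppose that $u>v_2$. Then $v_1$ does not distinguish $v_2$ and $u$, so
\[
	\adj(v,v_2)=\adj(v_1,v_2)=\adj(v_1,u)=\adj(v_2,u),
\]
and the decoder is already correct.
\end{proof}

From here to the end of Section~\ref{sec:algorithm}, $G$ is a graph with $n$ vertices and lettericity $k$. For the purposes of analysis, we fix a \emph{reference lettering} of $G$ with $k$ letters, and $<$ denotes its order. Our algorithms have no access to this lettering. A vertex is \emph{extreme} if it is the first or the last vertex encoded by its letter. We write $S$ for the set of extreme vertices, so $|S|\le 2k$, and we call a pair $xy$ \emph{clean} if $\Delta(x,y)\cap S=\emptyset$. The two vertices of a clean pair behave as though they had the same letter.

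\begin{proposition}
\label{pro:clean}
If $xy$ is clean, then $\Delta(x,y)$ lies between $x$ and $y$. If $x<y<z$ and the pairs $xy$, $yz$, and $xz$ are all clean, then $\Delta(x,z)$ is the disjoint union of $\Delta(x,y)$ and $\Delta(y,z)$.
\end{proposition}

\begin{proof}
Suppose that $u\in\Delta(x,y)$ precedes both $x$ and $y$, and let $f$ be the first vertex with the letter of $u$. Neither $x$ nor $y$ lies between $f$ and $u$, so $\adj(f,x)=\adj(u,x)$ and $\adj(f,y)=\adj(u,y)$. Thus the extreme vertex $f$ distinguishes $x$ and $y$, and $xy$ is not clean. If $u$ follows both $x$ and $y$, we use the last vertex with its letter instead. This proves the first statement.

In the second statement, it follows that $\Delta(x,y)$ and $\Delta(y,z)$ are disjoint and contain none of $x$, $y$, and $z$. In particular, $\adj(x,y)=\adj(x,z)=\adj(y,z)$, so $y\notin\Delta(x,z)$. Finally, a vertex outside $\{x,y,z\}$ belongs to $\Delta(x,z)$ if and only if it belongs to exactly one of $\Delta(x,y)$ and $\Delta(y,z)$.
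\end{proof}

A \emph{local lettering} of a set $U\subseteq V$ is a linear order on $U$, together with an assignment of letters to $U$, such that whenever $x$ and $y$ have the same letter, $\Delta(x,y)$ is contained in $U$ and lies between $x$ and $y$. Here $\Delta(x,y)$ is still computed in $G$. Given local letterings of the parts of a partition of $V$, we can make their alphabets disjoint and concatenate their orders. By Observation~\ref{obs:between}, the result is a lettering of $G$.

We group the vertices of $U$ into \emph{bundles} according to their neighborhoods in $V\setminus U$, and we write $c(U)$ for the number of bundles. A local lettering of $U$ needs at least $c(U)$ letters. Away from the extreme vertices, we can come within a factor of two of this number.

\begin{proposition}
\label{pro:greedy}
There is a polynomial-time procedure that, given $G$ and a nonempty set $U\subseteq V$, either finds a local lettering of $U$ with at most $2c(U)$ letters or reports failure. If it fails, then $|U|\ge2$ and $U\cap S\ne\emptyset$.
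\end{proposition}

\begin{proof}
We first arrange each bundle in a list. Choose members $x$ and $y$ of the bundle for which $|\Delta(x,y)|$ is largest, and list the members $v$ in nondecreasing order of $|\Delta(x,v)|$, breaking ties arbitrarily. A \emph{link} is a pair of consecutive vertices in one of these lists.

We then remove the vertices of $U$ one at a time. A vertex $v$ may be removed when both of the following hold:
\begin{enumerate}
\item[(i)] for every link $e$ with $v\in\Delta(e)$, at least one vertex of $e$ has been removed;
\item[(ii)] either $v$ is the first or last entry of its list, or there is a link $uv$ such that $u$ and all of $\Delta(u,v)$ have been removed.
\end{enumerate}
When several vertices may be removed, we choose one arbitrarily. The procedure fails if some vertices remain and none may be removed. This cannot happen when $|U|=1$.

Suppose that every vertex is removed, and order $U$ by time of removal. Every link $e$ has $\Delta(e)\subseteq U$, because its vertices lie in the same bundle. Call $e$ \emph{good} if $\Delta(e)$ lies between the vertices of $e$ in this order. If $v$ is an interior entry of its list, then the link $uv$ supplied by (ii) is good: $u$ and $\Delta(u,v)$ precede $v$, and so by (i), all of $\Delta(u,v)$ follows $u$. Thus every interior entry is joined by a good link to a vertex removed before it.

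It follows that, along a list $x_1,\dots,x_s$, the removal times have no interior local minimum. They therefore increase up to some entry $x_h$ and decrease afterwards. For $1<i<h$, the only entry next to $x_i$ that is removed before it is $x_{i-1}$, so the link $x_{i-1}x_i$ is good. Similarly, $x_ix_{i+1}$ is good for $h<i<s$. We give one letter to $x_1,\dots,x_{h-1}$ and a second letter to $x_{h+1},\dots,x_s$. If $1<h<s$, then $x_h$ takes the letter of a vertex joined to it by a good link. Otherwise one of the two letters is unused, and $x_h$ takes that one. Now any two successive vertices with the same letter form a good link, so by~\eqref{eq:triangle}, we have a local lettering with at most two letters per bundle.

It remains to show that the procedure succeeds when $U\cap S=\emptyset$. In this case, every pair within a bundle is clean. Let $y_1<\dots<y_s$ be a bundle in the reference order, and put $d_i=|\Delta(y_1,y_i)|$. By Proposition~\ref{pro:clean}, we have $d_1\le\dots\le d_s$ and $|\Delta(y_i,y_j)|=|d_i-d_j|$. Our list is therefore sorted by $d_i$, in one direction or the other, and vertices with equal values of $d_i$ are twins. Exchanging the positions and letters of two twins in $U$ gives another lettering with the same extreme vertices. Thus we may assume, for the rest of this proof, that every list is increasing or decreasing in the reference order.

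At any stage, let $v$ be the remaining vertex of $U$ that comes first in the reference order. If $v\in\Delta(e)$ for a link $e$, then by Proposition~\ref{pro:clean}, a vertex of $e$ precedes $v$ and has therefore been removed. Thus (i) holds. If $v$ is an interior entry of its list, then there is a link $uv$ with $u<v$. All of $\Delta(u,v)$ lies in $U$ and precedes $v$, so (ii) holds as well. Hence some vertex can always be removed, whatever choices were made earlier.
\end{proof}

\section{Spanning trees}
\label{sec:trees}

To use Proposition~\ref{pro:greedy}, we need partitions $\mathcal P$ of $V$ for which $\sum_{U\in\mathcal P}c(U)$ is small. In this section, we bound this sum by the weight of a cut. We assume here and in Proposition~\ref{pro:partition} that $G$ does not contain four mutual twins; Proposition~\ref{pro:twins} will justify this assumption.

By a \emph{tree}, we mean a spanning tree of the complete graph on $V$. We refer to its edges as pairs, since they need not be edges of $G$. Given positive weights $\mu$ on $V$, we write $\mu(X)=\sum_{v\in X}\mu(v)$, and we give the pair $e$ the length $\mu(\Delta(e))$. A tree is \emph{short} if it has minimum total length for some choice of positive weights.

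\begin{proposition}
\label{pro:trees}
We can construct, in polynomial time, short trees $T_1,\dots,T_R$ with $R=n^2$ such that every vertex distinguishes at most $4k$ pairs of $T_i$ on average over $i$.
\end{proposition}

\begin{proof}
Consider the path through $V$ that visits the letters of the reference lettering one after another, taking the vertices of each letter in increasing order. By Observation~\ref{obs:between}, a vertex distinguishes at most one pair of this path within each letter, and the path has only $k-1$ other pairs. For any weights $\mu$, a tree of minimum length therefore has length at most $2k\mu(V)$.

Start with $\mu_1(z)=1$ for all $z$. Given $\mu_i$, let $T_i$ be a tree of minimum length, let $a_i(z)$ be the number of its pairs that $z$ distinguishes, and put
\[
	\mu_{i+1}(z)=\mu_i(z)\bigl(1+a_i(z)/n\bigr).
\]
These weights are rational numbers with polynomially many bits. The length of $T_i$ is $\sum_z\mu_i(z)a_i(z)$, so $\mu_{i+1}(V)\le(1+2k/n)\mu_i(V)$. Because $2^x\le1+x$ for $0\le x\le1$, every vertex $z$ satisfies
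\[
	2^{\sum_i a_i(z)/n}\le\mu_{R+1}(z)\le\mu_{R+1}(V)\le n\exp(2kR/n)\le n\,2^{3kR/n}.
\]
Taking logarithms gives $\frac1R\sum_i a_i(z)\le (n\log_2n)/R+3k\le4k$.
\end{proof}

We fix these trees, and let $p(e)$ be the fraction of them that contain the pair $e$. The \emph{support} of $e$ is the set $\bar e=e\cup\Delta(e)$. A partition $\mathcal P$ of $V$ \emph{cuts} $e$ if $\bar e$ is not contained in a single part, and we define
\[
	\cost(\mathcal P)=\sum_{e\text{ cut by }\mathcal P}p(e).
\]
If $e$ is not cut, then its two vertices lie in the same bundle of the same part. Deleting the cut pairs from one of the trees thus leaves components that each lie within a bundle, and the number of components exceeds the number of deleted pairs by one. Averaging over the trees, we obtain
\begin{equation}
\label{eq:bundles}
	\sum_{U\in\mathcal P}c(U)\le\cost(\mathcal P)+1.
\end{equation}

The next proposition shows that partitions of low cost exist. It is the reason for insisting that the trees be short.

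\begin{proposition}
\label{pro:intervals}
Every partition of $V$ into $q$ intervals of the reference order has cost at most $50kq+208k^2$.
\end{proposition}

\begin{proof}
Refine the partition so that every extreme vertex is an interval by itself. This does not decrease the cost, and it leaves at most $q+4k$ intervals. By Proposition~\ref{pro:trees}, the pairs that are not clean contribute at most $4k|S|\le8k^2$ to the cost. It therefore suffices to show that each of our trees $T$ has at most $50k(q+4k)$ clean pairs that are cut. We use the following fact twice.
\begin{itemize}
\item[($*$)] If $xz$ is a clean pair of $T$ with $x<z$, then there are at most four vertices $y$ with $x<y<z$ for which $xy$ and $yz$ are both clean.
\end{itemize}
Indeed, for such a vertex $y$, Proposition~\ref{pro:clean} shows that the length of $xz$ is the sum of the lengths of $xy$ and $yz$, with respect to the weights that define $T$. A tree of minimum length cannot contain the strictly longest side of a triangle, so $xy$ or $yz$ has length zero. As the weights are positive, $y$ is a twin of $x$ or of $z$, and each of these vertices has at most two twins other than itself.

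First, we claim that for each vertex $x$, the tree $T$ has at most ten clean pairs $xz$ with $x<z$. Otherwise, six of these vertices $z$ have the same value of $\adj(x,z)$. Any two of the six form a clean pair, by~\eqref{eq:triangle} and because $x$ does not distinguish them. Taking $z$ to be the last of the six, the other five contradict ($*$).

Second, suppose that $xz$ is a clean pair of $T$ that is cut, where $x<z$, and let $I$ be the interval containing $x$. Then $z\notin I$, since otherwise the support of $xz$ would lie in $I$ by Proposition~\ref{pro:clean}. Suppose that $y\in I$ follows $x$ and has the same letter. Then $x<y<z$, and $I$ contains no extreme vertex because $|I|\ge2$. We have $\Delta(x,y)\subseteq I$ and
\[
	\Delta(y,z)\subseteq\Delta(x,y)\cup\Delta(x,z)\cup\{x\},
\]
so $xy$ and $yz$ are clean. By ($*$), there are at most four such vertices $y$. In other words, $x$ is one of the last five vertices of $I$ with its letter.

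There are thus at most $5k(q+4k)$ choices for $x$, and at most ten choices of $z$ for each of them.
\end{proof}

\section{An approximation algorithm}
\label{sec:algorithm}

We cannot find the intervals of the reference order, but linear programming provides a substitute, at the price of a logarithmic factor. This factor is $\log k$ rather than $\log n$ because the trees bound the number of regions that have to be grown.

\begin{proposition}
\label{pro:partition}
Given $G$, the number $k$, and positive integer weights $\omega$ on $V$ written in binary, we can find in polynomial time a partition of $V$ of cost $O(k^2\log k)$ in which every part $U$ with $|U|\ge2$ satisfies $\omega(U)\le\omega(V)/(4k)$.
\end{proposition}

\begin{proof}
Put $\theta=\omega(V)/(16k)$. We solve the linear program whose variables are a pseudometric $\rho$ on $V$ with values in $[0,1]$ and a number $\lambda(e)$ for each pair $e$, and which minimizes $\sum_e p(e)\lambda(e)$ subject to
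\begin{align}
	\rho(u,v)&\le\lambda(e) &&\text{for every pair $e$ and all $u,v\in\bar e$,}\label{eq:diameter}\\
	\sum_{u\ne v}\omega(u)\bigl(1-\rho(u,v)\bigr)&\le\theta &&\text{for every $v\in V$.}\label{eq:spreading}
\end{align}
Let $L$ be its optimal value.

To bound $L$, divide the reference order into intervals from left to right, each time taking the longest interval of weight at most $\theta$, or a single vertex if the next vertex has weight greater than $\theta$. Any two consecutive intervals have total weight greater than $\theta$, so there are at most $32k$ intervals. We obtain a feasible solution by letting $\rho$ be $0$ within intervals and $1$ between them, and letting $\lambda$ be $1$ on the cut pairs and $0$ on the others. By Proposition~\ref{pro:intervals}, $L=O(k^2)$.

Now let $(\rho,\lambda)$ be an optimal solution, and greedily choose a maximal set $Z$ of vertices whose pairwise distances exceed $1/8$. One of our trees has $\sum_{e\in T_i}\lambda(e)\le L$, since $L$ is the average of these sums. By~\eqref{eq:diameter}, traversing each of its pairs twice gives a closed walk through $V$ of $\rho$-length at most $2L$. It follows that $|Z|\le16L+1$.

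We process the vertices $z\in Z$ in turn, creating at most one part for each. Let $W$ be the set of vertices not yet placed in a part, which need not contain $z$, and let
\[
	B(t)=\{v\in W:\rho(z,v)\le t\}.
\]
Let $E(t)$ be the set of pairs whose supports are contained in $W$ and meet $B(t)$, and put
\[
	\vol(t)=1+\sum_{e\in E(t)}p(e)\lambda(e),
	\qquad
	\cut(t)=\sum_{e\in E(t),\ \bar e\not\subseteq B(t)}p(e).
\]
By~\eqref{eq:diameter} and the triangle inequality, the values of $t$ for which a pair $e$ contributes to $\cut(t)$ form an interval of length at most $\lambda(e)$, and $e$ belongs to $E(t)$ from the start of this interval onward. Hence the function $F(t)=1+\int_0^t\cut(s)\,ds$ satisfies $1\le F(t)\le\vol(t)\le L+1$, and so
\[
	\int_{1/8}^{1/4}\frac{\cut(t)}{\vol(t)}\,dt
	\le\int_{1/8}^{1/4}\frac{F'(t)}{F(t)}\,dt
	\le\ln(L+1).
\]
We choose $t\in[1/8,1/4]$ to minimize $\cut(t)/\vol(t)$, which requires examining at most $n+1$ sets $B(t)$. For this choice, $\cut(t)\le8\ln(L+1)\vol(t)$. If $B(t)$ is nonempty, we make it a part.

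Every vertex is within distance $1/8$ of a vertex of $Z$, so these parts cover $V$. A pair that is cut by the resulting partition contributes to $\cut(t)$ at the first step in which the chosen set $B(t)$ meets its support. Moreover, a pair belongs to the chosen set $E(t)$ in at most one step, because afterwards its support is no longer contained in $W$. The cost of the partition is therefore at most
\[
	8\ln(L+1)\,(|Z|+L)\le8(17L+1)\ln(L+1)=O(k^2\log k).
\]

Finally, every part $U$ has diameter at most $1/2$, so~\eqref{eq:spreading} gives $\omega(U\setminus\{v\})\le2\theta$ for each $v\in U$. If $|U|\ge2$, then applying this to two different vertices gives $\omega(U)\le4\theta=\omega(V)/(4k)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:ratio} and~\ref{thm:letters}]
As long as the graph contains four mutual twins, we delete one of them. By Proposition~\ref{pro:twins}, this does not change the lettericity, and the deleted vertices can be restored at the end without new letters. We may therefore assume that $G$ does not contain four mutual twins. We construct the trees of Proposition~\ref{pro:trees}, and we suppose for the moment that $k$ is known.

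Start with $\omega(v)=1$ for all $v$. In each round, compute the partition of Proposition~\ref{pro:partition}, and run the procedure of Proposition~\ref{pro:greedy} on each of its parts. If it succeeds on all of them, concatenate the local letterings and stop. By~\eqref{eq:bundles}, this gives a lettering of $G$ with $O(k^2\log k)$ letters. Otherwise, choose one part $U$ on which it fails, double the weight of every vertex of $U$, and begin another round.

Such a part $U$ contains an extreme vertex. It also has at least two vertices, so $\omega(U)\le\omega(V)/(4k)$. After $j$ unsuccessful rounds, one of the at most $2k$ extreme vertices has had its weight doubled at least $j/(2k)$ times, and so
\[
	2^{j/(2k)}\le\omega(V)\le n\left(1+\frac1{4k}\right)^{j}\le n\,2^{3j/(8k)}.
\]
Thus $j\le8k\log_2n$. The number of rounds is polynomial, and so is the number of bits in each weight.

Since $k$ is not known, we run this algorithm with each of $k'=1,\dots,n$ in its place, abandoning a run once more than $8k'\log_2n$ rounds have been unsuccessful. Every run is well defined, because the linear program always has the feasible solution in which distinct vertices are at distance $1$. Every lettering that a run produces is valid, and the run with $k'=k$ is not abandoned. We output the lettering with the fewest letters, which proves the upper bound in Theorem~\ref{thm:letters}.

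This lettering also uses at most $n$ letters. The smaller of two numbers is at most their geometric mean, so it uses $O(\sqrt{n\,k^2\log k})=O(k\sqrt{n\log n})$ letters, which proves the upper bound in Theorem~\ref{thm:ratio}.
\end{proof}

\section{A matching lower bound}
\label{sec:lower}

We reduce from 3-SAT, allowing a literal to be repeated within a clause. Call a formula \emph{sparse} if every clause has exactly three literals, no clause contains two complementary literals, and every variable occurs at most four times. By a standard transformation~\cite{tovey}, any instance can be made sparse with only a linear increase in the number of clauses. We pad each clause to three literals, replace the occurrences of a variable that occurs $d\ge2$ times by new variables $x_1,\dots,x_d$, and add the clauses $\neg x_i\vee x_{i+1}\vee x_{i+1}$, with subscripts taken modulo $d$. Satisfiability of sparse formulas is therefore NP-complete. By the sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{ipz}, the ETH implies that for some $\gamma>0$, it cannot be decided in time $O(2^{\gamma m})$, where $m$ is the number of clauses.

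Let $\Phi$ be a sparse formula with $m$ clauses. A \emph{position} is a pair $(C,j)$, where $C$ is a clause and $j\in\mathbb Z_3$ indexes one of its literals. Two positions form a \emph{conflict} if their literals are complementary. The two positions of a conflict lie in different clauses, and each position belongs to at most three conflicts, so there are at most $5m$ conflicts. The formula is satisfiable if and only if we can select one position from each clause without selecting both positions of a conflict.

For an integer $r\ge2$, we define a bipartite graph $H_r(\Phi)$. One side consists of the \emph{clause-vertices}. Each clause $C$ has $4r$ of its own, denoted by $t_i$ and $y_{j,i}$ for $1\le i\le r$ and $j\in\mathbb Z_3$, where we suppress $C$ from the notation. With the position $\alpha=(C,j)$, we associate the sequence
\[
	\sigma_\alpha=t_1,\ y_{j,1},\ y_{j+1,1},\ \ t_2,\ y_{j,2},\ y_{j+1,2},\ \ \dots,\ \ t_r,\ y_{j,r},\ y_{j+1,r}
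\]
of vertices of $C$, and we let $N_\alpha(i)$ be the set of its entries up to and including $y_{j,i}$. The other side consists of the \emph{grid-vertices}. For each conflict, with positions $\alpha$ and $\beta$ in some fixed order, there is a grid of $r^2$ vertices $x(i,i')$ with $1\le i,i'\le r$, and the neighborhood of $x(i,i')$ is $N_\alpha(i)\cup N_\beta(i')$. In all, $H_r(\Phi)$ has at most $4mr+5mr^2\le9mr^2$ vertices.

A grid can be encoded with $r$ letters if either of its two sequences appears in order. Any two of the three sequences of a clause can appear in order, but all three cannot, because they would force a cycle. A cycle of order constraints also underlies the clause gadget of Fernau, German, Mann, and Morawietz~\cite{fernau}. Here the obstruction is repeated $r$ times, and the grids square its cost.

\begin{proposition}
\label{pro:gap}
If $\Phi$ is satisfiable, then $\ell(H_r(\Phi))\le9mr$. Otherwise, $\ell(H_r(\Phi))\ge(r-1)^2/36$.
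\end{proposition}

\begin{proof}
Suppose that $\Phi$ is satisfiable, and select one position from each clause so that no two form a conflict. We order the clause-vertices one clause at a time. If $(C,j)$ is selected, then the vertices of $C$ are ordered in the blocks
\[
	t_i,\ y_{j+1,i},\ y_{j+2,i},\ y_{j,i}
\]
for $i=1,\dots,r$. The sequence $\sigma_\alpha$ is then increasing for every position $\alpha$ that is not selected. We give each clause-vertex a letter of its own.

Consider the grid of a conflict with positions $\alpha$ and $\beta$. By symmetry, we may suppose that $\alpha$ is not selected. We insert $x(i,i')$ after the last vertex of $N_\alpha(i)$ and before the next clause-vertex, and for each $i'$, we encode $x(1,i'),\dots,x(r,i')$ by one new letter. For $h<i$, the vertices distinguishing $x(h,i')$ and $x(i,i')$ are those of $N_\alpha(i)\setminus N_\alpha(h)$, and they lie between $x(h,i')$ and $x(i,i')$. By Observation~\ref{obs:between}, doing this for every grid gives a lettering, and it has at most $4mr+5mr$ letters.

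Now suppose that $\Phi$ is not satisfiable, and fix any lettering of $H_r(\Phi)$. For $1\le i<r$, we say that $i$ is \emph{intact} at the position $(C,j)$ if one of the two sets
\[
	\{t_i,\,y_{j,i}\}\quad\text{and}\quad\{y_{j+1,i},\,t_{i+1}\}
\]
entirely precedes the other, and that $i$ is \emph{broken} there otherwise. No index $i$ is intact at all three positions of a clause. Indeed, if $t_i<t_{i+1}$, this would give $y_{0,i}<y_{1,i}<y_{2,i}<y_{0,i}$, and if $t_i>t_{i+1}$, it would give the reverse inequalities. We can therefore select from each clause a position at which at least $(r-1)/3$ indices are broken.

As $\Phi$ is not satisfiable, two of the selected positions, $\alpha$ and $\beta$, form a conflict. Let $X$ be the set of vertices $x(i,i')$ of its grid for which $i$ is broken at $\alpha$ and $i'$ is broken at $\beta$. Then $|X|\ge(r-1)^2/9$, so it suffices to show that no letter encodes more than four vertices of $X$.

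Write $\alpha=(C,j)$, and suppose that three vertices $u,x,v\in X$ have the same letter and have first coordinates $h<i<h'$, respectively. Then
\[
	\{t_i,\,y_{j,i}\}\subseteq\Delta(u,x)\cap\Delta(u,v)
	\quad\text{and}\quad
	\{y_{j+1,i},\,t_{i+1}\}\subseteq\Delta(x,v)\cap\Delta(u,v).
\]
By Observation~\ref{obs:between}, the first inclusion shows that $x$ and $v$ lie on the same side of $u$, and the second shows that $u$ and $x$ lie on the same side of $v$. Hence $x$ lies between $u$ and $v$, and the sets $\{t_i,y_{j,i}\}$ and $\{y_{j+1,i},t_{i+1}\}$ lie on opposite sides of $x$. This contradicts the fact that $i$ is broken at $\alpha$. The vertices of $X$ with a given letter thus have at most two different first coordinates. By the same argument, they have at most two different second coordinates, so there are at most four of them.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:ratio} and~\ref{thm:letters}]
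Suppose that a polynomial-time algorithm has one of the four guarantees that the theorems exclude. Given a sparse formula $\Phi$ with $m$ clauses, we run it on $H_r(\Phi)$, and we let $A$ be the estimate that it outputs or the number of letters that it uses. If $\Phi$ is not satisfiable, then $A\ge(r-1)^2/36$ by Proposition~\ref{pro:gap}. If $\Phi$ is satisfiable, then $H_r(\Phi)$ has lettericity at most $K=9mr$, and it has at most $N=9mr^2$ vertices. We choose $r$ as a function of $m$ so that, in this case, $A=o(r^2)$ as $m\to\infty$. Comparing $A$ with $(r-1)^2/36$ then decides satisfiability for all sufficiently large $m$, and the remaining formulas can be decided by exhaustive search.

For the two bounds involving $\varepsilon$, we may assume that $\varepsilon<1/2$, and we take $r=m^{\lceil3/\varepsilon\rceil}$. The reduction then runs in polynomial time, and $r^\varepsilon\ge m^3$, so
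\[
	K^{2-\varepsilon}=O(m^2r^{2-\varepsilon})=o(r^2)
	\quad\text{and}\quad
	KN^{1/2-\varepsilon}=O(m^{3/2}r^{2-2\varepsilon})=o(r^2).
\]
This proves that both guarantees are NP-hard to achieve.

For the two bounds under the ETH, fix a rational number $\delta>0$, and take $r=2^{\lceil\delta m\rceil}$. Both $\log K$ and $\log N$ are at least $\delta m$, so
\[
	\frac{K^2}{\log^2K}\le\frac{81r^2}{\delta^2}
	\quad\text{and}\quad
	\frac{K\sqrt N}{\log^{3/2}N}\le\frac{27r^2}{\delta^{3/2}}.
\]
The functions $x^2/\log^2x$ and $\sqrt x/\log^{3/2}x$ are unbounded and eventually increasing, so the guarantees may be evaluated at the upper bounds $K$ and $N$. Either guarantee thus gives $A=o(r^2)$ for satisfiable formulas. We can therefore decide satisfiability in time $(m2^{\delta m})^{O(1)}$, where the constant in the exponent does not depend on $\delta$. For sufficiently small $\delta$, this contradicts the ETH.
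\end{proof}

The proof of Proposition~\ref{pro:gap} does not depend on the adjacencies among the clause-vertices. Making these vertices a clique shows that the lower bounds in both theorems also hold for split graphs.

\end{document}
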